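\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{observation}[equation]{Observation}
\newtheorem{warning}[equation]{Warning}

\def\AA{\mathcal A}
\def\BB{\mathcal B}
\def\CC{\mathcal C}
\def\DD{\mathcal D}
\def\OO{\mathcal O}
\def\SS{\mathcal S}
\def\UU{\mathcal U}
\def\XX{\mathcal X}
\DeclareMathOperator{\Shv}{Sh}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Fun}{Fun}
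\DeclareMathOperator{\Map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\op}{\mathrm{op}}

\title{Continuous selections and smooth morphisms of $\infty$-topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an $h$-principle for $\infty$-topoi. Let $\XX$ be the $\infty$-topos of sheaves on a countable site or on a complete metric space, let $Z$ be a paracompact space of any dimension, and let $\Phi\colon\XX\to\Shv(Z)$ preserve colimits. We show that the sections of $\Phi(1)$ classify, up to concordance, the geometric morphisms $f_*\colon\Shv(Z)\to\XX$ equipped with a transformation $f^*\to\Phi$. It follows that if $\XX$ is locally contractible, then its shape is a classifying space for geometric morphisms into $\XX$. As a second application, we show that a map of completely metrisable spaces induces a smooth morphism of $\infty$-topoi if and only if it is a fibrewise absolute neighbourhood retract.
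\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Smoothness in topos theory}
Sheaf theory has two basic base change theorems, one for proper maps and one for smooth maps. On the proper side, Martini and Wolf~\cite{MW} identified the proper morphisms of $\infty$-topoi with the relatively compact ones, and they deduced that each proper separated map of spaces provides an example.

On the smooth side, one asks of a geometric morphism $p_*\colon\XX\to\BB$ that $p^*$ have a left adjoint $p_!$ satisfying a projection formula. When $\BB$ is the $\infty$-topos $\SS$ of spaces, one calls $\XX$ \emph{locally contractible}, and $\Pi(\XX)=p_!(1)$ is its \emph{shape}. In general, $p_!(1)$ is the family of homotopy types of the fibres.

This condition plays a central role in recent sheaf-theoretic work on geometric topology and shape theory~\cite{Volpe, KV, LV, Lehner}. The available comparison results lead from geometry to sheaves. Absolute neighbourhood retracts (ANRs) have locally contractible $\infty$-topoi (see~\cite[\S~A.4]{HA} and~\cite{KV}), and a map that is locally a projection with such a fibre is smooth~\cite{Volpe}. The way back is much less clear, because smoothness is a statement about limits of sheaves and does not visibly produce a single point, path or section. This raises two questions. What does the shape of a locally contractible $\infty$-topos classify? And which continuous maps are smooth?

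\subsection*{Classifying spaces and selections}
The first question asks whether a classifying topos gives rise to a classifying space. For presheaves on an ordinary category this was established by Moerdijk~\cite{Moerdijk}, who also treats \'etale topological categories; see also Weiss~\cite{Weiss}. For general $1$-topoi, Moerdijk and Wraith~\cite{MoerdijkWraith} settled the lowest degree: a connected and locally connected topos is path-connected in a suitable sense.

The second question leads to the problem of constructing continuous sections from homotopical information. Michael's selection theorems~\cite{Michael} solve this problem when the fibres are convex or the base has finite dimension, and Uspenskij~\cite{Uspenskij} has a related theorem for bases with property~C. Over the Hilbert cube, an example of Pixley~\cite{Pixley} shows that even very strong uniform contractibility conditions on the fibres are insufficient; see~\cite{Gutev} for a survey. We will answer both questions by means of one selection theorem, which involves neither convexity nor dimension.

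\subsection*{Main results}
Some completeness hypothesis is unavoidable, since there are non-trivial locally contractible $\infty$-topoi without points (Example~\ref{ex:pointless}). We work with sheaves on a \emph{complete site} (Definition~\ref{def:complete}). This includes all presheaf $\infty$-topoi, sheaves on any countable site, and sheaves on any completely metrisable space. On geometric morphisms $\Shv(Z)\to\XX$, let \emph{concordance} be the equivalence relation generated by identifying the two ends of each geometric morphism $\Shv(Z\times[0,1])\to\XX$.

\begin{introthm}\label{thm:introShape}
Let $\XX$ be the $\infty$-topos of sheaves on a complete site, and suppose that $\XX$ is locally contractible. For every paracompact space $Z$, concordance classes of geometric morphisms $\Shv(Z)\to\XX$ correspond bijectively to homotopy classes of maps $Z\to|\Pi(\XX)|$. Moreover, $\Pi(\XX)$ is the singular complex of $\XX$, that is, the realisation of the simplicial space of geometric morphisms $\Shv(\Delta^\bullet)\to\XX$.
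\end{introthm}

We deduce this from a statement about an arbitrary colimit-preserving functor $\Phi\colon\XX\to\Shv(Z)$. Such functors are the \emph{distributions} of Lawvere~\cite{BungeFunk}, and we think of them as multivalued maps from $Z$ to $\XX$. A \emph{selection} of $\Phi$ is a geometric morphism $f_*\colon\Shv(Z)\to\XX$ together with a transformation $f^*\to\Phi$. For a space $T$ over $Z$, let $\Sel_\Phi(T)$ be the space of selections of the pullback of $\Phi$ to $T$. Each selection gives a section of the sheaf $\Phi(1)$. Our main theorem says that, up to concordance, this is all there is to a selection.

\begin{introthm}\label{thm:introMain}
Let $\XX$ be the $\infty$-topos of sheaves on a complete site, let $Z$ be paracompact, and let $\Phi\colon\XX\to\Shv(Z)$ preserve colimits. Then evaluation at the final object is an equivalence
\[
|\Sel_\Phi(Z\times\Delta^\bullet)|\xrightarrow{\ \simeq\ }\Gamma(Z,\Phi(1)).
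\]
\end{introthm}

Taking $\Phi=p_!$, one obtains an $h$-principle for smooth morphisms $p_*\colon\XX\to\Shv(Z)$: the sections of $p_*$ have the same homotopy type as the sections of $p_!(1)$ (Corollary~\ref{cor:hprinciple}). When $Z$ is a point, the existence of a selection is closely related to the completeness theorem of Makkai and Reyes~\cite{MakkaiReyes} and to Funk's work on cosheaves of sets over complete metric spaces~\cite{Funk}.

The same method answers the second question. A map $p\colon Y\to B$ of metrisable spaces is a \emph{fibrewise ANR} if $Y$ is a retract, over $B$, of an open subset of $B\times E$ for some normed space $E$.

\begin{introthm}\label{thm:introANR}
Let $p\colon Y\to B$ be a map of metrisable spaces. Suppose that $Y$ is completely metrisable or that $p$ is proper. Then the following are equivalent:
\begin{enumerate}
\item $p_*\colon\Shv(Y)\to\Shv(B)$ is smooth;
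\item $p^*$ preserves products;
\item $p$ is a fibrewise ANR.
\end{enumerate}
\end{introthm}

This is a counterpart for smoothness, with a converse, of the topological theorem of~\cite{MW}. It implies a version of Ehresmann's theorem: a smooth and proper map of metrisable spaces is a Hurewicz fibration, and for proper maps between ANRs the two conditions agree (Corollary~\ref{cor:Ehresmann}). This complements the toposic description of approximate fibrations by Kremer and Volpe~\cite{KV}.

When $B$ is a point, the closest earlier result we know is Cauty's theorem that a metrisable space is an ANR if all its open subsets have the homotopy type of CW complexes~\cite{Cauty}. That hypothesis supplies maps into the space from the outset, whereas in Theorem~\ref{thm:introANR} they have to be constructed.

Finally, there is a variant with truncated coefficients, in which the dimension bounds of classical selection theory reappear.

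\begin{introthm}\label{thm:introTruncated}
Let $\XX$ be the $\infty$-topos of sheaves on a complete site, let $n\geq-1$, and let $Z$ be paracompact of covering dimension at most $n+1$. Let $\Phi\colon\XX\to\Shv(Z)_{\leq n}$ be a colimit-preserving functor to $n$-truncated sheaves. If $\Phi(1)$ has a global section, then there are a geometric morphism $f_*\colon\Shv(Z)\to\XX$ and a transformation $f^*\to\Phi$.
\end{introthm}

\subsection*{Outline of contents}
Chapter~\ref{sec:recollection} lists the facts about sheaves on topological spaces that we use. The proofs occupy Chapter~\ref{sec:smooth}.

As in Michael's work, a selection is found as a limit of approximations. For us, an approximation is a geometric morphism $\Shv(Z)\to\PSh(\CC)$ that factors through the nerve of an open cover of $Z$, where $\CC$ is the site. Approximations come from a single principle (\S~\ref{sec:colimits}): over a paracompact space, a section of a colimit of sheaves yields a coherent family of local sections of its terms. Because $\Phi$ preserves colimits, the possible improvements of a given approximation form a diagram whose colimit is the final sheaf. We can therefore improve it on the whole nerve at once (\S~\ref{sec:approximate}). There is no induction over skeleta, which is why the dimension of $Z$ does not matter.

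In \S~\ref{sec:proof} we pass to the limit and prove Theorem~\ref{thm:introMain}. Theorems~\ref{thm:introShape}, \ref{thm:introANR} and~\ref{thm:introTruncated} are proved in \S~\ref{sec:classifying}, \S~\ref{sec:topology} and \S~\ref{sec:truncated}.

\section{Recollection of sheaf theory on topological spaces}\label{sec:recollection}

We write $\Shv(T)$ for the $\infty$-topos of sheaves of spaces on a topological space $T$, without hypercompletion. The poset $\OO(T)$ of open sets is identified with that of subterminal sheaves. As in~\cite{MW}, an \emph{algebraic morphism} is a left exact and colimit-preserving functor between $\infty$-topoi. The Yoneda embedding is denoted by $y$, and $\Delta^k$ is the topological simplex. Paracompact spaces are Hausdorff.

\subsection{Bases, gluing and homotopy invariance}

\begin{proposition}\label{prop:basics}
Let $T$ be a topological space.
\begin{enumerate}
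\item If $\UU$ is a basis of $T$ that is closed under finite intersections, then restriction is an equivalence $\Shv(T)\simeq\Shv(\UU)$.
\item If $X$ is Hausdorff, the $\infty$-category of algebraic morphisms $\Shv(X)\to\Shv(T)$ is equivalent to the set of continuous maps $T\to X$.
\item Let $i$ be the inclusion of a closed subset of $T$ and $j$ that of its complement. Then $i^*$ and $j^*$ are jointly conservative, and $i^*i_*\simeq\id$, $j^*i_*\simeq1$, $j^*j_!\simeq\id$, $i^*j_!\simeq\varnothing$.
\item If $T=A_1\cup A_2$ with $A_1,A_2$ closed, then $\Shv(T)\simeq\Shv(A_1)\times_{\Shv(A_1\cap A_2)}\Shv(A_2)$.
\item For $F\in\Shv(T)$, the functor $(t\colon T'\to T)\mapsto\Gamma(T',t^*F)$ inverts homotopy equivalences over $T$.
\end{enumerate}
\end{proposition}
\begin{proof}
The $\infty$-topoi in (1) and (2) are $0$-localic~\cite[\S~6.4.5]{HTT}, so these are the usual statements about locales. For (3), see~\cite[\S~7.3.2]{HTT} and~\cite[\S~A.8]{HA}.

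In (4), restriction is conservative by (3). Its right adjoint sends $(F_1,F_{12},F_2)$ to the pullback of the three direct images, and the counit is invertible by base change for closed immersions~\cite[\S~7.3.2]{HTT}.

Statement (5) holds because pullback along $T'\times[0,1]\to T'$ is fully faithful~\cite[\S~A.2]{HA}.
\end{proof}

\subsection{Paracompact spaces}
The next four statements are due to Lurie. They are, in order, Propositions~7.1.1.1 and~7.1.3.14, Theorem~7.1.0.1, Corollary~7.1.5.6 and Theorem~7.2.3.6 of~\cite{HTT}.

\begin{theorem}\label{thm:paracompact}
Let $Z$ be paracompact.
\begin{enumerate}
\item The open $F_\sigma$-subsets form a basis $\UU$ that is closed under finite intersections. For each continuous map $Y\to Z$, the presheaf that sends $V\in\UU$ to the Kan complex $\Hom_Z(V\times\Delta^\bullet,Y)$ is a sheaf.
\item For a space $K\in\SS$, the set $\pi_0\Gamma(Z,\const K)$ is the set of homotopy classes of maps $Z\to|K|$.
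\item If the restriction of $F\in\Shv(Z)$ to a closed subset $A$ has a global section, then $F$ has a section over a neighbourhood of $A$.
\item If $Z$ has covering dimension at most $n$, then every $n$-connective sheaf on $Z$ has a global section.
\end{enumerate}
\end{theorem}

\subsection{Nerves of open covers}\label{sec:nerves}
By a \emph{complex} we mean a set $K$ of finite non-empty sets that is closed under passing to non-empty subsets. We order $K$ by inclusion and declare its upward closed subsets to be open. The stars $\St(\tau)=\{\sigma\mid\sigma\supset\tau\}$, together with $\varnothing$ and $K$, form a basis closed under finite intersections. By Proposition~\ref{prop:basics}(1) we get
\[
\Shv(K)\simeq\Fun(K,\SS)=\PSh(K^\op),
\]
with $\St(\tau)$ corresponding to $y(\tau)$. Thus a continuous map $g\colon Z\to K$ gives an algebraic morphism $g^*\colon\PSh(K^\op)\to\Shv(Z)$ such that
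\[
g^*y(\tau)=U^g_\tau:=\{z\mid\tau\subset g(z)\}
\qquad\text{and}\qquad
(g^*F)_z\simeq F(g(z)).
\]
If $h\leq g$ pointwise, then $U^h_\tau\subset U^g_\tau$, so there is an essentially unique transformation $h^*\to g^*$.

Let $(Z_v)_{v\in I}$ be a point-finite open cover of $Z$, and write $Z_\tau=\bigcap_{v\in\tau}Z_v$. The \emph{nerve} of the cover is the complex $K$ of those $\tau$ with $Z_\tau\neq\varnothing$. Its \emph{classifying map} is $g(z)=\{v\mid z\in Z_v\}$. We have $U^g_\tau=Z_\tau$, and therefore
\begin{equation}\label{eq:cech}
\colim_{\tau\in K^\op}Z_\tau\simeq g^*(1)\simeq1 .
\end{equation}

\section{Smooth geometric morphisms}\label{sec:smooth}

\begin{definition}\label{def:smooth}
A geometric morphism $p_*\colon\XX\to\BB$ is \emph{smooth} if $p^*$ has a left adjoint $p_!$ and the map
\[
p_!(F\times_{p^*A}p^*A')\to p_!(F)\times_AA'
\]
is invertible for all $F\to p^*A$ in $\XX$ and all $A'\to A$ in $\BB$.
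\end{definition}

In the language of~\cite{MW}, this says that the associated $\BB$-topos is locally contractible. The relation with smooth base change, which explains the name but is not needed here, is discussed in~\cite[\S~3.3]{PresTop}.

\subsection{Complete sites and selections}\label{sec:complete}
Let $\CC$ be a small $\infty$-category with a Grothendieck topology. We do not assume that $\CC$ has finite limits. A tower $c_0\leftarrow c_1\leftarrow\cdots$ in $\CC$ is said to \emph{meet} a sieve $R$ on $c_m$ if $c_k\to c_m$ belongs to $R$ for some $k\geq m$.

\begin{observation}\label{obs:tower}
A tower defines an algebraic morphism $\PSh(\CC)\to\SS$ by $F\mapsto\colim_kF(c_k)$. This functor inverts a sieve $R\hookrightarrow y(c)$ if and only if the tower meets the pullback of $R$ along every morphism $c_m\to c$. Indeed, the image of $R\hookrightarrow y(c)$ is a monomorphism, and the condition says that it is surjective on $\pi_0$.
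\end{observation}

\begin{definition}\label{def:complete}
The site $\CC$ is \emph{complete} if one can choose covering sieves $R_0(c),R_1(c),\dots$ on each object $c$ with the following property: a tower that meets $R_j(c_m)$ for all $j$ and $m$ meets every covering sieve on every $c_m$.
\end{definition}

One may read this as saying that Cauchy sequences converge.

\begin{example}\label{ex:complete}
The following sites are complete.
\begin{enumerate}
\item Any small $\infty$-category with the trivial topology.
\item Any \emph{countable} site, meaning that the homotopy category is countable and that countably many sieves generate the topology. Let the $R_j(c)$ run through the maximal sieve and all pullbacks to $c$ of the generating sieves. If a tower meets these, its algebraic morphism inverts the generators by Observation~\ref{obs:tower}. The sieves inverted by an algebraic morphism form a topology, so it inverts all covering sieves.
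\item The site $\OO(X)$ of a complete metric space $X$. Let $R_j(\varnothing)$ be the empty sieve. For $W\neq\varnothing$, let $R_j(W)$ consist of the open sets of diameter at most $2^{-j}$ whose closure lies in $W$. A tower $(W_k)$ that meets these sieves consists of non-empty sets whose diameters tend to zero, and $\bigcap_kW_k=\bigcap_k\overline{W_k}$. This intersection is therefore a point, at which the $W_k$ form a neighbourhood basis. Hence the tower meets all covering sieves.
\end{enumerate}
\end{example}

\begin{definition}
Let $\XX$ be an $\infty$-topos and $Z$ a topological space. A \emph{distribution} is a colimit-preserving functor $\Phi\colon\XX\to\Shv(Z)$. Given a continuous map $t\colon T\to Z$, a \emph{selection of $\Phi$ over $T$} is an algebraic morphism $f^*\colon\XX\to\Shv(T)$ together with a transformation $\alpha\colon f^*\to t^*\Phi$. A morphism of selections is a transformation over $t^*\Phi$. We denote the $\infty$-groupoid of selections over $T$ by $\Sel_\Phi(T)$.
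\end{definition}

The space $\Sel_\Phi(T)$ is contravariant in $T$. It may be large, in which case we form realisations in a larger universe. Evaluating $\alpha$ at the final object gives a natural map $\Sel_\Phi(T)\to\Gamma(T,t^*\Phi(1))$. For $T=Z\times\Delta^k$ its target is $\Gamma(Z,\Phi(1))$, by Proposition~\ref{prop:basics}(5). We can now restate Theorem~\ref{thm:introMain}.

\begin{theorem}\label{thm:main}
Let $\CC$ be a complete site, $Z$ a paracompact space and $\Phi\colon\Shv(\CC)\to\Shv(Z)$ a distribution. Then the map
\[
|\Sel_\Phi(Z\times\Delta^\bullet)|\to\Gamma(Z,\Phi(1))
\]
is an equivalence.
\end{theorem}

We prove this in \S~\ref{sec:proof}, after two preparatory steps.

\subsection{Sections of colimits}\label{sec:colimits}

\begin{proposition}\label{prop:colimit}
Let $Z$ be paracompact and let $G\colon\AA\to\Shv(Z)$ be a small diagram whose colimit has a global section. Then there are a locally finite open cover $(Z_v)$ of $Z$ with nerve $K$, a functor $\delta\colon K^\op\to\AA$, and a transformation $Z_\tau\to G(\delta\tau)$ of functors of $\tau\in K^\op$.
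\end{proposition}
\begin{proof}
We first reduce to a diagram of open sets indexed by a poset. Let $\DD$ be the comma $\infty$-category of triples $(U,a,U\to G(a))$ with $U\in\OO(Z)$ and $a\in\AA$. The projection $\DD\to\AA$ is a cocartesian fibration. The colimit of the open sets $U$ over its fibre at $a$ is $G(a)$, because $\OO(Z)$ is dense in $\Shv(Z)$. Hence $\colim_\DD U\simeq\colim_\AA G$.

Every small $\infty$-category is a localisation of a poset~\cite{BarwickKan}, and localisation functors are final. We may thus choose a final functor $P\to\DD$ from a poset, which we write as $p\mapsto(U_p,a_p,U_p\to G(a_p))$. Then $\colim_PU_p$ has a global section.

Let $|P|\subset\ell^1(P)$ be the subspace of those $t\geq0$ with $\sum_pt_p=1$ whose support is a finite chain. Consider the space
\[
Y=\{(z,t)\in Z\times|P|\ \mid\ z\in U_p\text{ whenever }t_p>0\}
\]
over $Z$. Let $\UU$ be the basis of Theorem~\ref{thm:paracompact}(1), and identify $\Shv(Z)$ with $\Shv(\UU)$. The colimit of the $U_p$ in presheaves on $\UU$ is $V\mapsto N(P_V)$, where $P_V=\{p\mid V\subset U_p\}$. There is a map of simplicial presheaves
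\[
N(P_V)\to\Hom_Z(V\times\Delta^\bullet,Y),\qquad
(p_0\leq\dots\leq p_k)\mapsto\Bigl((z,s)\mapsto\bigl(z,\textstyle\sum_is_ie_{p_i}\bigr)\Bigr),
\]
where the $e_p$ are the standard basis vectors. Its target is a sheaf by Theorem~\ref{thm:paracompact}(1), and so it receives a map from $\colim_PU_p$. It follows that $Y\to Z$ has a continuous section $z\mapsto(z,t(z))$.

The open sets $\{z\mid t_p(z)>0\}\subset U_p$ cover $Z$. By paracompactness there is a locally finite open cover $(Z_p)_{p\in P}$ with $Z_p\subset\{z\mid t_p(z)>0\}$. Every element $\tau$ of its nerve $K$ is a chain in $P$. Hence $\tau\mapsto\min\tau$ is a functor $K^\op\to P$, and $Z_\tau\subset U_{\min\tau}$. We set $\delta\tau=a_{\min\tau}$ and take the transformation $Z_\tau\to U_{\min\tau}\to G(a_{\min\tau})$.
\end{proof}

\begin{remark}
The use of partitions of unity to compare a space with the nerve of a cover goes back to Segal~\cite{Segal}. The space $Y$ is a variant of the realisation of a presheaf used in~\cite[\S~7.1]{HTT}.
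\end{remark}

\subsection{Approximate selections}\label{sec:approximate}
In this section we fix a site $\CC$, a paracompact space $Z$ and a colimit-preserving functor $\Phi\colon\PSh(\CC)\to\Shv(Z)$. We abbreviate $\Phi(y(c))$ to $\Phi(c)$.

Let $K$ be a complex, $g\colon Z\to K$ a continuous map and $\gamma\colon K^\op\to\CC$ a functor. Restriction along $\gamma$ followed by $g^*$ is an algebraic morphism $g^*\gamma^*\colon\PSh(\CC)\to\Shv(Z)$. The adjunction $\gamma_!\dashv\gamma^*$ gives equivalences
\begin{equation}\label{eq:transpose}
\Map(g^*\gamma^*,\Phi)\simeq\Map(g^*,\Phi\gamma_!)\simeq\Map_{\Fun(K^\op,\Shv(Z))}(U^g_\bullet,\Phi\gamma),
\end{equation}
which are natural in $g$ and $\gamma$. Explicitly, $\alpha$ corresponds to the composite
\[
U^g_\tau=g^*y(\tau)\to g^*\gamma^*y(\gamma\tau)\xrightarrow{\alpha}\Phi(\gamma\tau),
\]
in which the first map comes from the unit of the adjunction.

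\begin{definition}
An \emph{approximate selection} $a$ of $\Phi$ consists of
\begin{enumerate}
\item a locally finite open cover $(Z_v)$ of $Z$, with nerve $K$ and classifying map $g\colon Z\to K$;
\item an open cover $(Z_v^-)$ of $Z$ with $\overline{Z_v^-}\subset Z_v$;
\item a functor $\gamma\colon K^\op\to\CC$ and a transformation $x\colon Z_\bullet\to\Phi\gamma$.
\end{enumerate}
Let $h\colon Z\to K$ be the continuous map $h(z)=\{v\mid z\in Z_v^-\}$, so that $h\leq g$. We associate to $a$ the algebraic morphism $M_a=h^*\gamma^*$ and the transformation
\[
\alpha_a\colon M_a\to g^*\gamma^*\to\Phi,
\]
whose second map corresponds to $x$ under~\eqref{eq:transpose}.
\end{definition}

Since $Z$ is normal, a cover as in (2) can always be chosen once (1) is given. The room between $h$ and $g$ is what allows us to map one approximation to the next.

We call a family of sieves $R_\tau$ on the objects $\gamma\tau$ \emph{compatible} if for all $\sigma\subset\tau$ in $K$, composition with $\gamma\tau\to\gamma\sigma$ carries $R_\tau$ into $R_\sigma$.

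\begin{lemma}\label{lem:refine}
Suppose that $\Phi$ inverts covering sieves. Let $a$ be an approximate selection and $(R_\tau)_{\tau\in K}$ a compatible family of covering sieves. Then there are an approximate selection $a'$, whose data we mark by primes, a monotone map $\lambda\colon K'\to K$ and a transformation $u\colon\gamma'\to\gamma\lambda$ such that:
\begin{enumerate}
\item $u_\rho\in R_{\lambda\rho}$ for all $\rho\in K'$;
\item $h\leq\lambda h'\leq g$;
\item the composite
\[
M_a=h^*\gamma^*\to(\lambda h')^*\gamma^*\simeq h'^*(\gamma\lambda)^*\xrightarrow{u^*}h'^*\gamma'^*=M_{a'}
\]
becomes homotopic to $\alpha_a$ after composing with $\alpha_{a'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\sigma\in K$, put
\[
V_\sigma=Z_\sigma\setminus\bigcup_{v\notin\sigma}\overline{Z_v^-}.
\]
This set is open by local finiteness. Each $z$ lies in $V_{g(z)}$, and $z\in V_\sigma$ implies $h(z)\subset\sigma\subset g(z)$. So $(V_\sigma)_{\sigma\in K}$ is a point-finite open cover. Let $L$ be its nerve. For $S\in L$, write $V_S=\bigcap_{\sigma\in S}V_\sigma$ and $\mu S=\bigcup_{\sigma\in S}\sigma$. Then
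\begin{equation}\label{eq:sandwich}
h(z)\subset\mu S\subset g(z)\qquad\text{for all }z\in V_S.
\end{equation}
In particular, $\mu\colon L\to K$ is a well-defined monotone map, and we have natural maps
\[
V_S\subset Z_{\mu S}\xrightarrow{x}\Phi(\gamma\mu S).
\]

Let $\AA$ be the full subcategory of the comma $\infty$-category $\CC\downarrow\gamma\mu$ on the pairs $(S,d\to\gamma\mu S)$ whose morphism lies in $R_{\mu S}$. As the sieves are compatible, $\AA\to L^\op$ is a cocartesian fibration. Its fibre at $S$ is the sieve $R_{\mu S}\subset\CC_{/\gamma\mu S}$. Define
\[
G\colon\AA\to\Shv(Z),\qquad G(S,d\to\gamma\mu S)=V_S\times_{\Phi(\gamma\mu S)}\Phi(d).
\]
Colimits in $\Shv(Z)$ are universal and $\Phi$ preserves colimits. So if we view $R_{\mu S}$ as a presheaf, the colimit of $G$ over the fibre at $S$ is the source of the projection
\begin{equation}\label{eq:fibre}
V_S\times_{\Phi(\gamma\mu S)}\Phi(R_{\mu S})\to V_S.
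\end{equation}
This map is invertible because $\Phi$ inverts covering sieves. By~\eqref{eq:cech}, we conclude that $\colim_\AA G\simeq\colim_{L^\op}V_S\simeq1$.

Now apply Proposition~\ref{prop:colimit} to $G$. We obtain a locally finite open cover $(Z'_w)$ with nerve $K'$, a functor
\[
\delta\colon K'^\op\to\AA,\qquad\rho\mapsto(S_\rho,\ u_\rho\colon\gamma'\rho\to\gamma\mu S_\rho),
\]
and a transformation $Z'_\bullet\to G\delta$. Put $\lambda\rho=\mu S_\rho$. The transformation shows that $Z'_\rho\subset V_{S_\rho}$, and it provides a commutative square of functors on $K'^\op$:
\begin{equation}\label{eq:square}
\begin{tikzcd}
Z'_\bullet\arrow[r,"x'"]\arrow[d,hook]&\Phi\gamma'\arrow[d,"\Phi u"]\\
Z_{\lambda(\bullet)}\arrow[r,"x\lambda"]&\Phi\gamma\lambda .
\end{tikzcd}
\end{equation}
Choosing a shrinking of $(Z'_w)$ completes the definition of $a'$.

Property (1) holds by the definition of $\AA$. For (2), note that every $z$ lies in $Z'_{h'(z)}\subset V_{S_{h'(z)}}$ and apply~\eqref{eq:sandwich}.

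For (3), the uniqueness of the transformation $h^*\to g^*$ shows that $\alpha_a$ factors as
\[
h^*\gamma^*\to(\lambda h')^*\gamma^*\to g^*\gamma^*\to\Phi.
\]
It therefore suffices to compare two transformations $h'^*(\gamma\lambda)^*\to\Phi$: the one through $g^*\gamma^*$, and $\alpha_{a'}\circ u^*$. We transpose both by~\eqref{eq:transpose}. The unit for $\gamma\lambda$ is the composite of the units for $\lambda$ and $\gamma$, so the first becomes
\[
U^{h'}_\bullet\subset Z_{\lambda(\bullet)}\xrightarrow{x\lambda}\Phi\gamma\lambda.
\]
By naturality of~\eqref{eq:transpose}, the second becomes
\[
U^{h'}_\bullet\subset Z'_\bullet\xrightarrow{x'}\Phi\gamma'\xrightarrow{\Phi u}\Phi\gamma\lambda.
\]
These are homotopic by~\eqref{eq:square}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}\label{sec:proof}
Let $\CC$, $Z$ and $\Phi$ be as in the theorem, and fix sieves $R_j(c)$ as in Definition~\ref{def:complete}. We start with existence.

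\begin{proposition}\label{prop:existence}
If $\Phi(1)$ has a global section, then $\Phi$ has a selection over $Z$.
\end{proposition}
\begin{proof}
Composing with sheafification, we regard $\Phi$ as a functor on $\PSh(\CC)$ that inverts covering sieves. Since $\Phi(1)\simeq\colim_{c\in\CC}\Phi(c)$, Proposition~\ref{prop:colimit} yields an approximate selection $a_0$. We construct approximate selections $a_1,a_2,\dots$, together with maps $\lambda_k\colon K_k\to K_{k-1}$ and $u_k\colon\gamma_k\to\gamma_{k-1}\lambda_k$, by repeated use of Lemma~\ref{lem:refine}.

Suppose that $a_0,\dots,a_n$ are given, and let $\tau\in K_n$. A \emph{history} of $\tau$ is a sequence $(\sigma_n,\dots,\sigma_m)$, with $0\leq m\leq n$ and $\sigma_k\in K_k$, such that $\sigma_n\subset\tau$ and $\sigma_{k-1}\subset\lambda_k\sigma_k$ for $m<k\leq n$. There are finitely many histories of $\tau$, and each determines a morphism
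\[
\gamma_n\tau\to\gamma_n\sigma_n\xrightarrow{u_n}\gamma_{n-1}\lambda_n\sigma_n\to\gamma_{n-1}\sigma_{n-1}\to\cdots\to\gamma_m\sigma_m .
\]
Let $R_\tau$ be the intersection of the pullbacks of the sieves $R_j(\gamma_m\sigma_m)$ along these morphisms, taken over all histories and all $j\leq n$. As a finite intersection of covering sieves, it is covering. The family $(R_\tau)$ is compatible, since a history of a subset of $\tau$ is also a history of $\tau$. Lemma~\ref{lem:refine} now gives $a_{n+1}$.

By part (3) of the lemma, we obtain a sequence $M_{a_0}\to M_{a_1}\to\cdots$ of functors over $\Phi$. No further coherence is needed here, because the $\infty$-category $\mathbb N$ is freely generated by the arrows $n\to n+1$. Let $M\to\Phi$ be the colimit. Filtered colimits in $\Shv(Z)$ are left exact, so $M\colon\PSh(\CC)\to\Shv(Z)$ is an algebraic morphism.

Fix $z\in Z$, and put $\sigma_n=h_n(z)$ and $c_n=\gamma_n\sigma_n$. By part (2) of the lemma, $\sigma_n\subset\lambda_{n+1}\sigma_{n+1}$. The stalk of $M$ at $z$ is the algebraic morphism associated with the tower whose transition maps are
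\[
c_{n+1}\xrightarrow{u_{n+1}}\gamma_n\lambda_{n+1}\sigma_{n+1}\to c_n.
\]
For $m\leq n$, the sequence $(\sigma_n,\dots,\sigma_m)$ is a history of $\lambda_{n+1}\sigma_{n+1}$. So by part (1) of the lemma, $c_{n+1}\to c_m$ lies in $R_j(c_m)$ whenever $j,m\leq n$. Since $\CC$ is complete, the tower meets all covering sieves.

Now let $R\hookrightarrow y(c)$ be a covering sieve. Then $M(R)\to M(y(c))$ is a monomorphism, and it is invertible on all stalks by Observation~\ref{obs:tower}. Such a monomorphism is an equivalence, as its pullback along a section over an open set $V$ is an open subset of $V$ that contains every point of $V$. Hence $M$ factors through an algebraic morphism $f^*\colon\Shv(\CC)\to\Shv(Z)$, and $M\to\Phi$ descends to a transformation $f^*\to\Phi$.
\end{proof}

The relative version follows from the absolute one, because a partial selection can be built into the distribution.

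\begin{proposition}\label{prop:extension}
Let $i\colon A\hookrightarrow Z$ be closed and let $(e^*,\beta)$ be a selection of $\Phi$ over $A$.
\begin{enumerate}
\item There are a closed neighbourhood $N$ of $A$, a selection $(f^*,\alpha)$ over $N$, and a morphism of selections $(f^*,\alpha)|_A\to(e^*,\beta)$. If $\Phi(1)\simeq1$, one can take $N=Z$.
\item If $\Phi(1)\simeq1$, there is a selection over $Z$ that is equivalent to $(e^*,\beta)$ over the interior of $A$.
\end{enumerate}
\end{proposition}
\begin{proof}
Using $\beta$, define
\[
\Phi'=\Phi\times_{i_*i^*\Phi}i_*e^*\colon\Shv(\CC)\to\Shv(Z).
\]
By Proposition~\ref{prop:basics}(3), the projection $\Phi'\to\Phi$ restricts to an equivalence over $Z\setminus A$ and to $\beta$ over $A$. The two restriction functors preserve colimits and are jointly conservative, so $\Phi'$ is a distribution.

Since $i^*\Phi'(1)\simeq1$, Theorem~\ref{thm:paracompact}(3) and normality give a section of $\Phi'(1)$ over a closed neighbourhood $N$ of $A$. If $\Phi(1)\simeq1$, then $\Phi'(1)\simeq1$ and we take $N=Z$. The space $N$ is paracompact, so Proposition~\ref{prop:existence} provides a selection $f^*\to\Phi'|_N$. Composing with $\Phi'\to\Phi$ proves (1).

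For (2), take $(f^*,\alpha)$ as in (1) with $N=Z$, and let $j\colon A^\circ\hookrightarrow Z$ be the interior of $A$. Form the pushout
\[
f^*\sqcup_{j_!j^*f^*}j_!(e^*|_{A^\circ})
\]
of functors over $\Phi$. It restricts to $(e^*,\beta)$ over $A^\circ$ and to $(f^*,\alpha)$ over $Z\setminus A^\circ$. By joint conservativity it is an algebraic morphism, and hence the required selection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a section $s\colon1\to\Phi(1)$, set $\Phi_s(F)=\Phi(F)\times_{\Phi(1)}1$. This is a distribution because colimits are universal. For $t\colon T\to Z$, the space $\Sel_{\Phi_s}(T)$ is the fibre of $\Sel_\Phi(T)\to\Gamma(T,t^*\Phi(1))$ over $t^*s$. As colimits of spaces are universal too, the fibre over $s$ of the map in the theorem is $|\Sel_{\Phi_s}(Z\times\Delta^\bullet)|$. We may thus assume that $\Phi(1)\simeq1$, and we have to show that $|\Sel_\Phi(Z\times\Delta^\bullet)|$ is contractible.

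Consider the functor $D\mapsto\Sel_\Phi(Z\times D)$ on subcomplexes of $\Delta^k$. It sends $\varnothing$ to a point, and by Proposition~\ref{prop:basics}(4) it sends unions to pullbacks. Hence the $k$-th matching object of our simplicial space is $\Sel_\Phi(Z\times\partial\Delta^k)$.

Let $D$ be a closed collar of $\partial\Delta^k$ in $\Delta^k$, which is empty if $k=0$. A selection over $Z\times\partial\Delta^k$ extends to $Z\times D$ by pullback along a retraction $D\to\partial\Delta^k$. Now $Z\times\Delta^k$ is paracompact, and the interior of $Z\times D$ contains $Z\times\partial\Delta^k$. So Proposition~\ref{prop:extension}(2) shows that
\[
\Sel_\Phi(Z\times\Delta^k)\to\Sel_\Phi(Z\times\partial\Delta^k)
\]
is surjective on $\pi_0$ for all $k\geq0$. Thus $\Sel_\Phi(Z\times\Delta^\bullet)$ is a hypercovering of the point, and its realisation is contractible by~\cite[Lemma~6.5.3.11]{HTT}.
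\end{proof}

\subsection{Application: the shape as a classifying space}\label{sec:classifying}
Let $p_*\colon\XX\to\BB$ and $b_*\colon\Shv(Z)\to\BB$ be geometric morphisms. For $t\colon T\to Z$, let $\Lift(T)$ be the space of \emph{lax lifts}, that is, of algebraic morphisms $f^*\colon\XX\to\Shv(T)$ together with a transformation $f^*p^*\to t^*b^*$. If $\BB=\Shv(B)$ for a Hausdorff space $B$, every such transformation is invertible by Proposition~\ref{prop:basics}(2). In that case $\Lift(T)$ is the space of lifts in the usual sense.

\begin{corollary}\label{cor:hprinciple}
Suppose that $\XX$ is the $\infty$-topos of sheaves on a complete site, that $p_*$ is smooth, and that $Z$ is paracompact. Then
\[
|\Lift(Z\times\Delta^\bullet)|\simeq\Gamma(Z,b^*p_!(1)).
\]
\end{corollary}
\begin{proof}
The functor $\Phi=b^*p_!$ is a distribution. The adjunction $p_!\dashv p^*$ gives
\[
\Map(f^*,t^*b^*p_!)\simeq\Map(f^*p^*,t^*b^*),
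\]
so that $\Sel_\Phi(T)\simeq\Lift(T)$ naturally in $T$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introShape}]
Take $\BB=\SS$ in Corollary~\ref{cor:hprinciple}. Then $\Lift(T)$ is the space of geometric morphisms $\Shv(T)\to\XX$, and $b^*p_!(1)=\const\Pi(\XX)$. Passing to $\pi_0$ and using Theorem~\ref{thm:paracompact}(2) gives the first claim. The second is the case where $Z$ is a point.
\end{proof}

\begin{example}
Let $\CC$ be a complete site whose covering sieves are weakly contractible. Then constant presheaves are sheaves, so $\Shv(\CC)$ is locally contractible and its shape is the classifying space of $\CC$. This space therefore classifies geometric morphisms $\Shv(Z)\to\Shv(\CC)$ up to concordance. For an ordinary category with the trivial topology and a CW complex $Z$, this is the theorem of~\cite{Moerdijk}.
\end{example}

\begin{example}\label{ex:pointless}
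Completeness cannot be omitted, as a variant of the locale of enumerations of Joyal and Moerdijk~\cite{JoyalMoerdijk} shows. Let $\CC$ be the poset of finite partial functions from $\mathbb N$ to $\mathbb R$, ordered by reverse inclusion. For $c\in\CC$ and $r\in\mathbb R$, consider the sieve of those extensions of $c$ that take the value $r$. These sieves are stable under pullback. Each is a union of principal sieves whose finite intersections are again principal, and is therefore weakly contractible. So constant presheaves are sheaves for the topology they generate, and $\Shv(\CC)$ is locally contractible with trivial shape. But it has no points, as a point would give a surjection from a subset of $\mathbb N$ onto $\mathbb R$.
\end{example}

\subsection{Application: smooth maps in topology}\label{sec:topology}
Over a regular base, the projection formula in Definition~\ref{def:smooth} is automatic. Hemelaer~\cite{Hemelaer} has results of this kind for $1$-topoi.

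\begin{lemma}\label{lem:regular}
Let $B$ be a regular space. A geometric morphism $p_*\colon\XX\to\Shv(B)$ is smooth if and only if $p^*$ preserves products.
\end{lemma}
\begin{proof}
The condition is clearly necessary. If it holds, then $p^*$ preserves all limits, so it has a left adjoint $p_!$.

Let $F\in\XX$ and let $U\subset B$ be open. We claim that $p_!(F\times p^*U)\to p_!(F)\times U$ is invertible. Both sides lie over $U$, so it suffices to check this over each open set $V$ with $\overline V\subset U$. Put $U'=B\setminus\overline V$. Since $B=U\cup U'$, the sheaf $p_!F$ is the pushout of
\[
p_!(F\times p^*U)\leftarrow p_!(F\times p^*(U\cap U'))\to p_!(F\times p^*U').
\]
The last two terms map to $U'$ and are therefore empty over $V$. This proves the claim. Taking colimits, we get $p_!(F\times p^*A')\simeq p_!(F)\times A'$ for all $A'\in\Shv(B)$.

In the general projection formula, both sides preserve colimits in $F\in\XX_{/p^*A}$. As $A$ is a colimit of open sets, we may assume that $F\to p^*A$ factors through $p^*U$ for some map $U\to A$ from an open set. The two sides are then $p_!(F\times p^*(U\times_AA'))$ and $p_!(F)\times(U\times_AA')$, which we have just identified.
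\end{proof}

The following theorem contains Theorem~\ref{thm:introANR}, since compact fibres are complete in any metric.

\begin{theorem}\label{thm:ANR}
Let $p\colon Y\to B$ be a map of metrisable spaces. Suppose that $Y$ has a compatible metric in which all fibres of $p$ are complete. The following are equivalent:
\begin{enumerate}
\item $p_*\colon\Shv(Y)\to\Shv(B)$ is smooth;
\item $p^*$ preserves products;
\item for every paracompact space $Z$ over $B$ and every closed $A\subset Z$, each map $A\to Y$ over $B$ extends to a map over $B$ on a neighbourhood of $A$;
\item $Y$ is a retract over $B$ of an open subset $N\subset B\times E$, for some normed space $E$.
\end{enumerate}
Moreover, these conditions hold with $p^*$ fully faithful if and only if the extensions in \textup{(3)} exist on all of $Z$, and this is the case if and only if \textup{(4)} holds with $N=B\times E$.
\end{theorem}
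\begin{proof}
Conditions (1) and (2) are equivalent by Lemma~\ref{lem:regular}.

\emph{(1) implies (3).} Let $q\colon Y\hookrightarrow X$ be the metric completion. Let $b\colon Z\to B$ be the structure map, $i\colon A\hookrightarrow Z$ the inclusion, and $e\colon A\to Y$ a map with $pe=bi$. Consider the distribution
\[
\Phi=b^*p_!q^*\colon\Shv(X)\to\Shv(Z).
\]
The unit of $p_!\dashv p^*$ gives a transformation $(qe)^*\to e^*p^*p_!q^*\simeq i^*\Phi$, which is a selection over $A$. We apply Proposition~\ref{prop:extension}(1) to the complete site $\OO(X)$. In view of Proposition~\ref{prop:basics}(2), the result is a neighbourhood $Z'$ of $A$, a continuous map $f\colon Z'\to X$ with $f|_A=qe$, and a transformation $f^*\to\Phi|_{Z'}$.

It remains to show that $f(z)$ lies in $q(Y_{b(z)})$ for every $z\in Z'$. This set is closed in $X$, because the fibre $Y_{b(z)}$ is complete. Let $W$ be its complement. Then $q^{-1}W\subset p^{-1}(B\setminus\{b(z)\})$. By adjunction, $p_!q^*W$ maps to the open set $B\setminus\{b(z)\}$, so the stalk of $\Phi(W)$ at $z$ is empty. Since $f^{-1}W$ maps to $\Phi(W)$, we conclude that $f(z)\notin W$. Thus $f$ factors through the subspace $Y$, and it is a map over $B$ that extends $e$.

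If $p^*$ is fully faithful, then $\Phi(1)\simeq b^*p_!p^*(1)\simeq1$, and we may take $Z'=Z$.

\emph{(3) implies (4).} Every metrisable space embeds as a closed subset of a normed space~\cite{ArensEells}. Combining such an embedding $Y\to E$ with $p$, we make $Y$ a closed subspace of the metrisable space $Z=B\times E$. An extension of $\id_Y$ is then the required retraction. If extensions exist on all of $Z$, we get $N=B\times E$.

\emph{(4) implies (2).} Let $\pi\colon B\times E\to B$ be the projection. The sets $U\times W$, with $U$ open and $W$ open and convex, form a basis closed under finite intersections. For $W\neq\varnothing$, Proposition~\ref{prop:basics}(5) gives $(\pi^*F)(U\times W)\simeq F(U)$. Hence $\pi^*$ preserves limits and is fully faithful. Restriction to an open subset preserves limits, so $\nu^*$ preserves limits as well, where $\nu=\pi|_N$.

Let $s\colon Y\to N$ and $r\colon N\to Y$ be maps over $B$ with $rs=\id$. For a family $(F_k)$ in $\Shv(B)$, consider the comparison maps
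\[
p^*\prod_kF_k\longrightarrow\prod_kp^*F_k\simeq s^*r^*\prod_kp^*F_k\longrightarrow s^*\prod_k\nu^*F_k\longrightarrow\prod_kp^*F_k .
\]
The composite of the first two is obtained by applying $s^*$ to the comparison map for $\nu^*$, so it is invertible. The composite of the last two is the identity. It follows that all three maps are invertible, which proves (2).

If $N=B\times E$, the same reasoning applies to $F\to p_*p^*F\to\pi_*\pi^*F\to p_*p^*F$ and shows that $p^*$ is fully faithful.
\end{proof}

\begin{remark}
Let $\varphi$ be a set-valued map from a metrisable space $B$ to the closed subsets of a complete metric space $X$. Its graph $Y\subset B\times X$ satisfies the hypothesis of Theorem~\ref{thm:ANR}. The last assertion of the theorem is thus a necessary and sufficient condition for the conclusion of Michael's convex-valued selection theorem, in its extension form, to hold for all pullbacks of $\varphi$ to paracompact spaces.
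\end{remark}

\begin{warning}
For $B$ a point, Theorem~\ref{thm:ANR} says that a completely metrisable space $Y$ is an ANR if and only if $\Shv(Y)$ is locally contractible. This fails for hypersheaves. If $Y$ is locally contractible in the classical sense, then $U\mapsto\Map(\operatorname{Sing}U,K)$ is a hypersheaf~\cite[\S~A.3]{HA} with stalks $K$. It is therefore the constant hypersheaf, and it preserves limits in $K$. But Borsuk constructed a locally contractible compact metric space that is not an ANR~\cite{Borsuk}.
\end{warning}

We now combine smoothness with properness.

\begin{corollary}\label{cor:Ehresmann}
Let $p\colon Y\to B$ be a proper map of metrisable spaces. If $p_*$ is smooth, then $p$ is a Hurewicz fibration whose fibres are compact ANRs. If $Y$ and $B$ are ANRs, then $p_*$ is smooth if and only if $p$ is a Hurewicz fibration.
\end{corollary}
\begin{proof}
Suppose that $p_*$ is smooth. Theorem~\ref{thm:ANR} gives maps $(p,e)\colon Y\to N\subset B\times E$ and $r\colon N\to Y$ over $B$ whose composite is the identity. In particular, the fibres are ANRs.

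Let $b\in B$. Since $Y_b$ is compact, there are open sets $U\ni b$ and $W\supset e(Y_b)$ with $U\times W\subset N$. Since $p$ is closed, we can shrink $U$ so that $e(p^{-1}U)\subset W$. A path $\omega$ in $U$ starting at $p(x)$ then lifts to $t\mapsto r(\omega(t),e(x))$, continuously in $(\omega,x)$. So $p$ is a Hurewicz fibration locally on $B$. As $B$ is paracompact, it is a Hurewicz fibration~\cite{Hurewicz}.

Conversely, let $p$ be a Hurewicz fibration between ANRs. Over a metrisable base, one can choose a lifting function that lifts constant paths to constant paths~\cite{Hurewicz}. Embed $Y$ as a closed subset of a normed space $E$, with a retraction $\rho\colon W\to Y$ from an open neighbourhood. Doing the same for $B$ and retracting line segments, we obtain an open neighbourhood $D$ of the diagonal in $B\times B$ and a continuous family of paths $\omega_{b,b'}$ from $b$ to $b'$, for $(b,b')\in D$, with $\omega_{b,b}$ constant. Put
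\[
N=\{(b,w)\in B\times W\mid(p\rho(w),b)\in D\},
\]
and let $r(b,w)$ be the end point of the lift of $\omega_{p\rho(w),b}$ that starts at $\rho(w)$. Then $r\colon N\to Y$ is a retraction over $B$, so $p_*$ is smooth by Theorem~\ref{thm:ANR}.
\end{proof}

\subsection{Selections with truncated coefficients}\label{sec:truncated}
In the proof of Lemma~\ref{lem:refine} we showed that a certain colimit is the final sheaf, but we only needed it to have a section. In finite dimensions this allows us to weaken the hypothesis on $\Phi$.

\begin{proof}[Proof of Theorem~\ref{thm:introTruncated}]
Write $\XX=\Shv(\CC)$ with $\CC$ complete, and let $\ell\colon\PSh(\CC)\to\XX$ be sheafification. Let $\Psi\colon\PSh(\CC)\to\Shv(Z)$ be the colimit-preserving functor with $\Psi(c)=\Phi(\ell y(c))$. The functors $\tau_{\leq n}\Psi$ and $\Phi\ell$ to $\Shv(Z)_{\leq n}$ preserve colimits and agree on representables, so they are equivalent. It follows that $\Psi(1)\to\Phi(1)$ is an $n$-truncation, and so is $\Psi(R)\to\Psi(c)$ for every covering sieve $R$ on $c$. In particular, these maps are $(n+1)$-connective.

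We run the proof of Proposition~\ref{prop:existence} with $\Psi$ in place of $\Phi$. Two steps need justification.

First, we need a section of $\Psi(1)$. The fibre of $\Psi(1)\to\Phi(1)$ over a global section is $(n+1)$-connective, so it has a section by Theorem~\ref{thm:paracompact}(4).

Second, in the proof of Lemma~\ref{lem:refine} we need a section of $\colim_\AA G$. The class of $(n+1)$-connective maps is stable under pullbacks and colimits. Hence the maps~\eqref{eq:fibre} are $(n+1)$-connective, and so is their colimit $\colim_\AA G\to1$. Again Theorem~\ref{thm:paracompact}(4) provides a section.

The rest of the argument is unchanged. It yields an algebraic morphism $f^*\colon\XX\to\Shv(Z)$ and a transformation $f^*\ell\to\Psi$. Since precomposition with the localisation $\ell$ is fully faithful, the composite $f^*\ell\to\Psi\to\Phi\ell$ descends to a transformation $f^*\to\Phi$.
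\end{proof}

\begin{example}
Let $n=-1$, and let $\varphi$ be a lower semicontinuous map from $Z$ to the non-empty closed subsets of a complete metric space $X$. Define $\Phi\colon\Shv(X)\to\OO(Z)$ by sending a sheaf with support $W$ to $\{z\mid\varphi(z)\cap W\neq\varnothing\}$. This functor preserves colimits. A transformation $f^*\to\Phi$ exists exactly when $f(z)\in\varphi(z)$ for all $z$. In this case Theorem~\ref{thm:introTruncated} is Michael's zero-dimensional selection theorem~\cite{Michael}.
\end{example}

\end{document}
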